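\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Automaton groups with Ramanujan and almost Ramanujan action graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pu}{\mathfrak{u}}
\newcommand{\pv}{\mathfrak{v}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
A self-similar group with a symmetric generating set of size $d$ defines $d$-regular graphs $\Gamma_n$ on the words of length $n$. Let $q$ be the least prime power with $q\geq d-1$. For every $d\geq3$ and $\varepsilon>0$ we give an automaton group for which all nontrivial eigenvalues of all graphs $\Gamma_n$ are at most $2\sqrt q+\varepsilon$ in absolute value. This exceeds the optimal value $2\sqrt{d-1}$ by $O(d^{0.025})$, while earlier strongly explicit graphs of arbitrary degree gave $O(d^{0.2625})$. For $d=q+1$ we obtain Ramanujan graphs from an automaton with $d$ states. If $q$ is prime, two letters suffice.

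\vspace{0.1cm}\textit{2020 Mathematics Subject Classification}: 05C48, 05C25, 20E08, 11R52
\end{abstract}

\section{Introduction}

For a finite $d$-regular graph $\Gamma$, let $\lambda(\Gamma)$ be the norm of its adjacency operator (not normalized) on the functions with zero sum. By the Alon--Boppana theorem, $\liminf\lambda(\Gamma_n)\geq 2\sqrt{d-1}$ for every sequence of $d$-regular graphs of growing size (see \cite{HLW}). We call $\Gamma$ \textit{Ramanujan} if $\lambda(\Gamma)\leq2\sqrt{d-1}$. For $d\geq 3$ such a graph is connected and not bipartite. When $d-1$ is a prime power, number theory supplies families of Ramanujan graphs \cite{LPS,Mar,Mor}. They are \textit{strongly explicit}: the neighbors of a vertex can be found in time polylogarithmic in the size of the graph.

In other degrees, Ramanujan and nearly Ramanujan graphs are produced by algorithms that process the whole graph \cite{MOP,OAI}. Strongly explicit constructions are weaker. Cioab\u{a} and Murty \cite{CM} added matchings to a Ramanujan graph of smaller degree and obtained $\lambda\leq 2\sqrt{d-1}+O(d^{0.525})$. Alon \cite[Section 2]{Alon} superposed several Ramanujan graphs, which reduces the error to $O(d^{0.2625})$. To our knowledge this has remained the best estimate valid for all $d$.

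Self-similar groups offer a very rigid way to describe a family of graphs: one finite recursion determines the action graphs $\Gamma_n$ on the words of every length $n$. Glasner and Mozes \cite{GM} found automaton groups with property (T), whose action graphs are therefore expanders. Bondarenko \cite{Bon} obtained expanders from simple wreath recursions, which model the iterated zig-zag and replacement products of \cite{RVW}. These recursions are automata only when graph powering is omitted, whereas the proof of expansion needs powering. Moreover, the standard analysis of the zig-zag iteration does not go below the order $d^{3/4}$.

Optimal examples appeared recently. For odd prime powers $q$, Bondarenko, Grigorchuk and Vdovina \cite{BGV} constructed automata whose action graphs, restricted to reduced words, are $(q+1)$-regular and Ramanujan. They asked whether automata generate Ramanujan graphs of every degree \cite[Problem 2]{BGV}. Kharlampovich and Vdovina \cite{KV} proved that the cubic graphs of the Bellaterra automaton, which has three states and two letters, are Ramanujan. This settled an expansion conjecture from \cite{MP}. Kharlampovich, Pak and Vdovina \cite{KPV} then found strongly explicit towers of $(p+1)$-regular Ramanujan graphs on $2^n$ vertices for primes $p\equiv1\pmod{17}$. These towers are not given by automata.

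In this paper we treat all degrees. Let $d\geq 3$, and let $q$ be the least prime power with $q\geq d-1$. Our main result (Theorem~\ref{thm_main}) provides, for every $\varepsilon>0$, an automaton group with a symmetric generating set of size $d$ such that
\[
\lambda(\Gamma_n)\leq 2\sqrt q+\varepsilon\quad\mbox{for all } n\geq1.
\]
Here $2\sqrt q=2\sqrt{d-1}+O(d^{0.025})$. If one asks only for strongly explicit graphs, then $\varepsilon$ can be dropped (Theorem~\ref{thm_sub}). For every prime power $q\geq3$, odd or even, we write down an automaton with $q+1$ states whose action graphs on all words are Ramanujan (Theorem~\ref{thm_q}). For every odd prime $p$ there is such an automaton with $p+1$ states over two letters (Theorem~\ref{thm_bin}). This removes the congruence condition of \cite{KPV} and lowers the cost of finding a neighbor from $O(n^3)$ to $O(n)$. We do not reach the bound $2\sqrt{d-1}$ when $d-1$ is not a prime power, so the problem of \cite{BGV} stays open for those degrees.

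Theorems~\ref{thm_q} and~\ref{thm_bin} use the passage from quaternion lattices to automata developed in \cite{GM,BGV}, applied to the stabilizer of an edge or a path in one of the two trees. The general case takes two further steps. We show that certain Ramanujan graphs of Morgenstern's type cover the complete graph with loops, so they contain regular induced subgraphs of every smaller degree. Then we alter these subgraphs on a sparse set so that their generators generate a self-similar group. Sparse surgery with a small spectral cost was used in \cite{Alon} to adjust the number of vertices. Our commutator computations are of the kind usual for branch groups (see, e.g., \cite{Wil}).

\section{Self-similar groups and their action graphs}

Let $S$ be a finite symmetric subset of a group acting on a finite set $\Omega$. The \textit{action graph} is the $|S|$-regular graph on $\Omega$ with adjacency operator $Af(z)=\sum_{s\in S}f(s(z))$. A fixed point of an involution in $S$ gives a \textit{half-loop}, which contributes $1$ to the degree. Neighbors are always counted with multiplicity.

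\vspace{0.2cm}\textbf{Automaton groups.} Let $X$ be a finite alphabet. A group $G$ of length-preserving permutations of $X^*$ is \textit{self-similar} if for all $g\in G$ and $x\in X$ there is an element $g|_x\in G$, the \textit{section}, such that $g(xw)=g(x)g|_x(w)$ for all $w\in X^*$ (see \cite{Nek}). We record this as a wreath recursion $g=\pi(g|_x)_{x\in X}$, where $\pi$ is the permutation induced on $X$. A finite set closed under taking sections is the set of states of an \textit{automaton}, and the group it generates is an \textit{automaton group}. As in \cite{Bon}, the graphs $\Gamma_n$ are the action graphs on $X^n$ of a chosen finite symmetric generating set.

\vspace{0.2cm}\textbf{Labeled graphs.} Let $M$ be a self-similar group over $X$, and let $V$ be a finite set. The wreath product $M\wr\Sym(V)$ acts on $V\times X^n$ by $s(y,w)=(s(y),s|_y(w))$ with $s|_y\in M$. We picture $s$ by the arrows $y\to s(y)$ with \textit{labels} $s|_y$. An involution is pictured by edges whose two directions have mutually inverse labels, and by half-loops whose labels have trivial square. An element is \textit{rooted} if all its labels are trivial. For any symmetric set of elements, the projection $V\times X^n\to V$ is a covering of action graphs.

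Suppose that $M$ is an automaton group. Then $M\wr\Sym(X^k)$ is an automaton group over the alphabet $X^k$. Indeed, it contains $M$, and it is generated by the rooted permutations, the states $m$ of $M$, and the elements $(m,1,\ldots,1)$ for these states. This set is closed under taking sections.

\section{Quaternion algebras and Ramanujan graphs}

Let $K$ be $\mathbb{Q}$ or $\Fq(t)$, and let $D$ be a quaternion division algebra over $K$, definite if $K=\mathbb{Q}$. All places below are non-archimedean. Fix maximal orders $\OO_\pu\subset D_\pu$, almost all of which are completions of one global order. Let $\OO_\pu^1$ be the group of elements of reduced norm one in $\OO_\pu$.

Fix a place $\pv$ at which $D$ splits and whose residue field has $q$ elements. Then $D^*/K^*$ acts on the $(q+1)$-regular Bruhat--Tits tree $T$ of $PGL_2(K_\pv)$. Let $o$ be the vertex with stabilizer $K_\pv^*\OO_\pv^*$. An element of $\OO_\pv$ whose reduced norm has valuation one moves $o$ to a neighbor. Elements of reduced norm one move $o$ by an even distance. Put
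\[
\Delta=\{g\in D : g\in\OO^1_\pu \mbox{ for all } \pu\neq\pv\}.
\]
A \textit{congruence subgroup} is the intersection of $\Delta$ with an open subgroup of $\prod_{\pu\neq\pv}\OO_\pu^1$. We use two known theorems.
\begin{itemize}
\item[(SA)] The group $\Delta$ is dense in $\prod_{\pu\neq\pv}\OO_\pu^1$.
\item[(R)] If $\Delta'$ is a congruence subgroup, then every eigenvalue of the adjacency operator of $T$ on $\Delta'$-invariant functions equals $\pm(q+1)$ or lies in $[-2\sqrt q,2\sqrt q]$.
\end{itemize}
The first is strong approximation \cite[Chapter III, \S4]{Vig}. The second expresses the fact that infinite-dimensional automorphic representations of $D^*$ with unitary central character are tempered at $\pv$. It follows from the Jacquet--Langlands correspondence \cite{JL} and the theorems of Deligne \cite{Del} and Drinfeld \cite{Dr}; see \cite[Chapter 7]{Lub} and \cite{Mor}.

\begin{lemma}\label{lem_ram}
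Let a subgroup $L\leq D^*/K^*$ act simply transitively on the vertices of $T$, and let $S$ be the set of its $q+1$ elements that move $o$ to a neighbor. Let $\Omega$ be a finite $L$-set. Suppose that subgroups $\Delta'\leq\Delta''\leq\Delta$ map into $L$, that $\Delta'$ is a congruence subgroup acting trivially on $\Omega$, and that $\Delta''$ is transitive on $\Omega$. Then the action graph of $S$ on $\Omega$ is Ramanujan.
\end{lemma}
\begin{proof}
The set $S$ is symmetric, and the neighbors of $go$ are the vertices $gso$, $s\in S$. Fix $z\in\Omega$. For a function $f$ on $\Omega$ put $\tilde f(go)=f(g^{-1}z)$, $g\in L$. The map $f\mapsto\tilde f$ is injective and intertwines the adjacency operators, and $\tilde f$ is $\Delta'$-invariant. So (R) applies to the action graph. The elements of $\Delta''$ are words of even length in $S$. Hence any two points of $\Omega$ are joined by a walk of even length, and every eigenfunction with eigenvalue $\pm(q+1)$ is constant.
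\end{proof}

\textbf{The algebra over $\Fq(t)$.} Let $q\geq3$ be a prime power and $E=\mathbb{F}_{q^2}$. Write $\bar\alpha=\alpha^q$, $N\alpha=\alpha\bar\alpha$ and $\Tr\alpha=\alpha+\bar\alpha$, and extend the conjugation by $\bar t=t$. Fix $\omega\in E^*$ with $\bar\omega=-\omega$, and fix $\nu\in\Fq\setminus\{0,1\}$. We use the same algebra as \cite{Mor,BGV}:
\[
D=E(t)\oplus E(t)F,\qquad F^2=t,\qquad F\alpha=\bar\alpha F,\qquad \Nrd(\alpha+\beta F)=N\alpha-tN\beta.
\]
It is ramified exactly at $0$ and $\infty$. At the finite places, $\OO_\pu$ is the completion of the skew polynomial ring $E[F]$, and $\OO_\infty=E[[F^{-1}]]$. The residue maps $\OO_0\to E$ and $\OO_\infty\to E$ are written $g\mapsto g(0)$ and $g\mapsto g(\infty)$. Let $\pv$ be the zero of $1-\nu t$.

Let $\mathcal{L}$ be the image in $D^*/K^*$ of the set of all $g\in E[F]$ such that $\Nrd g$ is a nonzero constant times a power of $1-\nu t$. It is a group, and it contains the image of $\Delta$. The stabilizer of $o$ in $\mathcal{L}$ is $E^*/\Fq^*$. Indeed, if $g$ fixes $o$, then after division by a power of $1-\nu t$ it becomes an element of $E[F]$ with constant norm. Such an element lies in $E^*$, because $\deg_t\Nrd g=\deg_F g$.

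\section{Automata generating Ramanujan graphs}\label{sec_aut}

In this section the generating set is the set of states of the automaton.

\vspace{0.2cm}\textbf{An automaton over $q$ letters.} Define the alphabet and the set of states by
\[
X=\{x\in E:\Tr x=1\},\qquad Q=\{\alpha\in E: N(1-\alpha)=\nu N\alpha\}.
\]
Then $|X|=q$. The elements of $Q$ are $1/(1+\xi)$ with $N\xi=\nu$, so $|Q|=q+1$. The automaton $A_q$ has the arrows
\begin{equation}\label{eqn_aut}
\alpha\xrightarrow{\ x|y\ }\alpha',\qquad y=\frac{x+\alpha-1}{\alpha+\bar\alpha-1},\qquad \alpha'=\frac{\alpha\bar y}{\bar x}.
\end{equation}
Let us check that this makes sense. Put $\beta=1-\alpha$. The denominator $\delta=\Tr\alpha-1=\alpha-\bar\beta$ equals $N\alpha-N\beta=(1-\nu)N\alpha\neq0$. We have $\Tr y=1$, so $x\mapsto y$ is a permutation of $X$. Further, $\alpha\bar y+\bar\beta y=\alpha-\delta y=\bar x$. Hence $\beta':=1-\alpha'$ equals $\bar\beta y/\bar x$, and $\alpha'\in Q$.

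\begin{theorem}\label{thm_q}
For every prime power $q\geq3$, the $q+1$ states of $A_q$ form a symmetric set, and their action graphs $\Gamma_n$ on $X^n$ are Ramanujan for all $n\geq1$.
\end{theorem}
\begin{proof}
Choose $\phi\in E[[t-1]]$ with constant term $1$ and $N\phi=t$. This is possible because the extension is unramified. The algebra $D$ acts on the plane $E((t-1))$ over $\Fq((t-1))$, where $E(t)$ acts by multiplication and $F$ acts by $z\mapsto\phi\bar z$. Let $P$ be the projective line of this plane, and let $P_n$ be its reduction modulo $(t-1)^n$. The group $\mathcal{L}$ acts on every $P_n$, and $P_1=E^*/\Fq^*$. Let $H$ be the stabilizer in $\mathcal{L}$ of the point $1\in P_1$.

For $\alpha\in Q$ put $s_\alpha=\alpha+(1-\alpha)F$. These are $q+1$ distinct elements of $H$, with reduced norms $N\alpha\cdot(1-\nu t)$. The group $H$ meets $E^*/\Fq^*$ trivially. So the stabilizer of $o$ in $H$ is trivial, and the vertices $s_\alpha o$ are all the neighbors of $o$. Thus $H$ is simply transitive on the vertices of $T$, and $\{s_\alpha\}$ is a symmetric generating set of $H$.

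Let $B\subset P$ be the set of points that do not reduce to $1\in P_1$. Let $B_n$ be its image in $P_n$, with $B_0$ a single point. The element $1-F$ has determinant $1-t$. Its reduction $z\mapsto z-\bar z$ has kernel $\Fq$ and image $\omega\Fq$. By the Smith normal form, $1-F$ maps $B_n$ bijectively onto the fiber of $P_{n+1}\to P_1$ over $\omega$. Put $\gamma_x=x(1-F)$ for $x\in X$. The points $x\omega$, $x\in X$, are exactly the points of $P_1\setminus\{1\}$. Therefore $B_{n+1}$ is the disjoint union of the sets $\gamma_xB_n$. This identifies $B_n$ with $X^n$, with $xw$ corresponding to $\gamma_x(w)$.

In the notation of (\ref{eqn_aut}) we have
\begin{align*}
s_\alpha\gamma_x&=\alpha x+(\beta\bar x-\alpha x)F-\beta\bar x\,t,\\
\gamma_ys_{\alpha'}&=y\alpha'+(y\overline{\beta'}-y\alpha')F-y\overline{\beta'}\,t,
\end{align*}
where we used $\beta'-\overline{\alpha'}=\overline{\beta'}-\alpha'$. The first element is $Nx/Ny$ times the second. So $s_\alpha\gamma_x=\gamma_ys_{\alpha'}$ in $D^*/K^*$, and $s_\alpha$ acts on $X^n$ as the state $\alpha$. The action of $H$ on the infinite set $B$ is faithful, so $H$ is the group generated by $A_q$.

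By (SA), the group $\Delta$ maps onto $SL_2(\Fq[t]/(t-1)^n)$. Let $\Delta'$ be the kernel, and let $\Delta''$ be the stabilizer of $1\in P_1$ in $\Delta$. The unipotent subgroup fixing a lift of this point is transitive on $B_n$, and hence so is $\Delta''$. Lemma~\ref{lem_ram} completes the proof.
\end{proof}

\begin{example}
Let $q=3$, $\nu=-1$ and $E=\mathbb{F}_3(i)$. Denote the letter $2+ji$ by $j$, and the states $1+i$, $1-i$, $i$, $-i$ by $a$, $a^{-1}$, $b$, $c$. Then
\[
a=(0\,1\,2)(c,a^{-1},b),\qquad b=(0\,2)(a,b,a^{-1}),\qquad c=(0\,1)(a^{-1},a,c).
\]
This recursion generates $4$-regular Ramanujan graphs on $3^n$ vertices.
\end{example}

\textbf{An automaton over two letters.} Let $p$ be an odd prime. If $p\neq5$, let $D$ be the definite quaternion algebra over $\mathbb{Q}$ of discriminant $5$, and put $m=1$. If $p=5$, take discriminant $3$ and put $m=2$. A maximal order $\OO\subset D$ has class number one, and $C=\OO^*/\{\pm1\}$ has order $3$ or $6$, respectively \cite[Chapter V]{Vig}.

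For $l\in\{2,p\}$ let $T_l$ be the tree at $l$, with base vertex $o_l$, and let $L_l$ be the image of $\OO[1/l]^*$ in $D^*/\mathbb{Q}^*$. Since the class number is one, $L_l$ is transitive on the vertices of $T_l$. The stabilizer of $o_l$ is $C$, and $L_l$ fixes the base vertex of the other tree.

A unit representing a nontrivial element of $C$ has characteristic polynomial $z^2\pm z+1$ or, only if $m=2$, the polynomial $z^2+1$. These have no roots modulo $2^m$. So $C$ acts freely on $\mathbb{P}^1(\mathbb{Z}/2^m)$, which has $|C|$ points. It follows that $L_2$ is simply transitive on the directed non-backtracking paths of length $m$ in $T_2$. Fix such a path $e$ ending at $o_2$. Let $\gamma_0,\gamma_1\in L_2$ carry $e$ to the two paths obtained by sliding $e$ one step forward.

Let $H_p$ be the stabilizer of $e$ in $L_p$. Then $L_p=H_pC$ and $H_p\cap C=1$, so $H_p$ is simply transitive on the vertices of $T_p$. Let $S_p\subset H_p$ consist of the $p+1$ elements that move $o_p$ to a neighbor. For $s\in S_p$ and $x\in\{0,1\}$ there is a unique $y$ with $s\gamma_xe=\gamma_ye$. The element $s'=\gamma_y^{-1}s\gamma_x$ comes from $\OO[1/2p]^*$ and fixes $e$, so it lies in $H_p$. It moves $o_p$ to a neighbor, so $s'\in S_p$. The arrows $s\xrightarrow{x|y}s'$ define an automaton with the symmetric set of states $S_p$.

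\begin{theorem}\label{thm_bin}
For every odd prime $p$, the action graphs $\Gamma_n$ of $S_p$ on $\{0,1\}^n$ are $(p+1)$-regular Ramanujan graphs for all $n\geq 1$.
\end{theorem}
\begin{proof}
The map $x_1\ldots x_n\mapsto\gamma_{x_1}\cdots\gamma_{x_n}o_2$ is an $H_p$-equivariant bijection from $\{0,1\}^n$ onto the set of endpoints of the extensions of $e$ by $n$ steps. Choose coordinates in which the ray from $o_2$ to $\infty\in\mathbb{P}^1(\mathbb{Q}_2)$ runs backward along $e$. Then this set of endpoints is $\mathbb{Z}/2^n\subset\mathbb{P}^1(\mathbb{Z}/2^n)$. The upper unitriangular matrices over $\mathbb{Z}_2$ fix $e$ and are transitive on it. By (SA), the stabilizer $\Delta''$ of $e$ in $\Delta$ is transitive on it too. Apply Lemma~\ref{lem_ram}, with $\Delta'$ the principal congruence subgroup of level $2^{n+m}$.
\end{proof}

These graphs are the Brandt graphs of Eichler orders of level $2^{n+m}$, of the kind studied by Pizer \cite{Piz}. The point of the theorem is that one automaton generates them all.

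\section{Regular subgraphs of Ramanujan graphs}\label{sec_sub}

We return to $K=\Fq(t)$ and keep the notation of Theorem~\ref{thm_q} and its proof.

\vspace{0.2cm}\textbf{A complete quotient.} For $\xi\in E$ with $N\xi=\nu$ put $\iota_\xi=\omega(1+\xi F)$. These elements have reduced trace zero, so they are involutions in $\mathcal{L}$. They lie in distinct left cosets of $E^*/\Fq^*$, so they invert the $q+1$ edges at $o$. Reduced words in the $\iota_\xi$ therefore correspond bijectively to non-backtracking paths from $o$. Thus $\Lambda=\langle\iota_\xi\rangle$ is a free product of $q+1$ groups of order two, and it is simply transitive on the vertices of $T$.

The product $\iota_\xi\iota_\zeta$ is represented by
\[
g_{\xi\zeta}=\frac{(1-\xi F)(1+\zeta F)}{1-\nu t}\in\Delta,\qquad g_{\xi\zeta}(0)=1,\qquad g_{\xi\zeta}(\infty)=\frac{\xi\bar\zeta}{\nu}=\frac{\xi}{\zeta}.
\]
The group $\Delta_0=\{g\in\Delta:g(0)=1\}$ is generated by the elements $g_{\xi\zeta}$. Indeed, they generate a subgroup that is transitive on the vertices at even distance from $o$, and the stabilizer of $o$ in $\Delta_0$ is $\Delta_0\cap E^*=1$. In particular, $\Delta_0$ maps into $\Lambda$.

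Let $Z=\{z\in E:Nz=1\}$, and fix $\xi_0$ with $N\xi_0=\nu$. Define an action of the free product $\Lambda$ on $Z$ by
\[
\iota_\xi(z)=\frac{\xi}{\xi_0z}.
\]
For any $z,z'\in Z$, equal or not, exactly one $\iota_\xi$ maps $z$ to $z'$. Since $\iota_\xi\iota_\zeta(z)=(\xi/\zeta)z$, every $g\in\Delta_0$ acts on $Z$ as multiplication by $g(\infty)$.

\vspace{0.2cm}\textbf{The subgraphs.} We allow an auxiliary factor $\Theta$, which will control the girth and the size. It is either a single point or the $\Lambda$-set
\[
\Theta=PSL_2(k_{\pu_0})\times\mathbb{P}^1(k_{\pu_1})\times\cdots\times\mathbb{P}^1(k_{\pu_j}),
\]
with the left regular action on the first factor. Here $k_\pu$ is the residue field at $\pu$, and $\pu_0,\ldots,\pu_j$ are distinct places different from $0,1,\infty,\pv$. We require that $\Nrd\iota_\xi=-\omega^2(1-\nu t)$ be a square in $k_{\pu_0}$, so that $\Lambda$ maps into $PSL_2(k_{\pu_0})$.

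Let $3\leq d\leq q+1$, and choose a subset $I=\{z_i:i\in\mathbb{Z}/d\}\subset Z$ of size $d$. For $n\geq0$ consider the action graph of $\{\iota_\xi\}$ on $Z\times\Theta\times P_{n+1}$. Let $Y_n$ be its subgraph induced on $I\times\Theta\times P_{n+1}$, and let $V$ be the vertex set of $Y_0$.

\begin{theorem}\label{thm_sub}
The graphs $Y_n$ are $d$-regular, and $\lambda(Y_n)\leq2\sqrt q$. There are involutions $\sigma_j\in H\wr\Sym(V)$, $j\in\mathbb{Z}/d$, whose action graph on $V\times X^n$ is $Y_n$ for every $n\geq0$.
\end{theorem}
\begin{proof}
The group $\Delta_0$ acts on the factors of $Z\times\Theta\times P_{n+1}$ through its reductions at distinct places other than $0$ and $\pv$. So the kernel of the action is a congruence subgroup. The action is transitive by (SA); for the first factor note that $Z\subset\OO^1_\infty$. By Lemma~\ref{lem_ram}, the graph on $Z\times\Theta\times P_{n+1}$ is Ramanujan.

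Every vertex of this graph has exactly one neighbor over each point of $Z$. Hence $Y_n$ is $d$-regular. Extend a function on $Y_n$ with zero sum by zero. This preserves its sum, its norm, and the value of $\langle Af,f\rangle$. Therefore $\lambda(Y_n)\leq2\sqrt q$.

Let $\sigma_j$ act on the vertices over $z_i$ as the unique $\iota_\xi$ that exchanges $z_i$ and $z_{j-i}$. These are involutions with action graph $Y_n$. Fix $x\in X$. The set $P_{n+1}$ is the disjoint union of the sets $u\gamma_xB_n$, $u\in E^*/\Fq^*$, which identifies it with $P_1\times X^n$. For $g\in\mathcal{L}$ and $u\in E^*$ write $gu=u'h$ with $u'\in E^*$ and $h\in H$. Then, with $y=h(x)$,
\[
g\,u\gamma_x=u'\gamma_y\,h|_x=(u'y/x)\gamma_x\,h|_x .
\]
So $g$ acts on $P_1\times X^n$ with labels in $H$ that do not depend on $n$. The same then holds for the $\sigma_j$.
\end{proof}

Take $\Theta$ to be a point. A fixed finite transducer computes the maps $\sigma_j$, and we get the following statement.

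\begin{corollary}
For every prime power $q\geq 3$ and every $3\leq d\leq q+1$ there are $d$-regular graphs on $d(q+1)q^n$ vertices, $n\geq 1$, with $\lambda\leq2\sqrt q$, in which the neighbors of a vertex are computable in time $O(n)$.
\end{corollary}

For $d=7$ the bound is $2\sqrt7\approx5.29$. Adding a matching to a $6$-regular Ramanujan graph gives $2\sqrt5+1\approx5.47$.

The graphs $Y_n$ are not yet the graphs of a self-similar group. The size of $V$ need not be a power of $q$, and the labels of the $\sigma_j$ are not given as words in the $\sigma_j$. The next lemma prepares the correction of both defects.

\begin{lemma}\label{lem_size}
Let $0<\eta<1/2$. One can choose $\Theta$, with $|V|$ arbitrarily large, so that $Y_0$ is a simple graph of girth greater than $1/\eta$ and $\eta|V|\leq q^k-|V|\leq2\eta|V|$ for some integer $k$.
\end{lemma}
\begin{proof}
There are infinitely many admissible places $\pu_0$. For example, solve $-\omega^2(1-\nu t)=y^2$ for $t$, where $y\in\mathbb{F}_{q^r}\setminus\Fq$ and $r$ is an odd prime. A non-central element of $E[F]$ is central modulo only finitely many places. So we can choose $\pu_0$ such that no nonempty reduced word of length at most $1/\eta$ in the $\iota_\xi$ is trivial in $PSL_2(k_{\pu_0})$. Such words have no fixed points on $\Theta$, which gives the claim about the girth.

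Enumerate the remaining allowed places as $\pu_1,\pu_2,\ldots$ Adding the factor $\mathbb{P}^1(k_{\pu_j})$ increases $\log_q|V|$ by $\log_q(1+1/|k_{\pu_j}|)$ modulo $1$. These increments tend to zero and their sum diverges. Hence $\log_q|V|$ visits every interval modulo $1$ infinitely often.
\end{proof}

\section{Wreath recursions for an arbitrary degree}

Let $q$ be the least prime power with $q\geq d-1$. In the construction below we assume that $q\neq d-1$. Then either $d=q=7$, or $d\geq11$ and $q\leq2d-9$. This is checked directly for $d\leq25$. For larger $d$ it holds because there is a prime between $x$ and $6x/5$ for $x\geq25$ \cite{Nag}. In particular, $2\sqrt q<d$. Fix $0<\varepsilon<d-2\sqrt q$.

\vspace{0.2cm}\textbf{The group of labels.} If $q$ is odd, take $\nu$ to be a non-square, with $\nu=3$ for $q=7$. Let $\rho$ be the involution of $X^*$ that conjugates every letter. By (\ref{eqn_aut}), $\rho s_\alpha\rho=s_{\bar\alpha}$. The group $M=\langle H,\rho\rangle$ is an automaton group. We adjoin $\rho$ because it roughly halves the number of generators.

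\begin{lemma}\label{lem_gen}
The group $M$ is generated by elements $\mu_1,\ldots,\mu_r,\tau_1,\ldots,\tau_{r'}$ such that $\tau_j^2=1$, $r'\geq2$ and $2r+r'=d-2$.
\end{lemma}
\begin{proof}
A state $\alpha=1/(1+\xi)$ lies in $\Fq$ only if $\xi\in\Fq$ and $\xi^2=\nu$. So at most one state is fixed by conjugation, and there are $\lfloor q/2\rfloor+1$ classes $\{s_\alpha,s_{\bar\alpha}\}$. Inversion permutes these classes. For each pair of classes exchanged by inversion, take one of their elements as some $\mu_i$. If the class of $s$ is preserved, then $s^{-1}\in\{s,\rho s\rho\}$. Hence $s$ or $s\rho$ has trivial square, and we take it as some $\tau_j$. Finally, add $\rho$ to the $\tau_j$. These elements generate $M$, and $2r+r'=\lfloor q/2\rfloor+2$.

If $d\geq11$, this number is at most $d-3$, and we add copies of the identity to the $\tau_j$. If $d=7$, it equals $d-2$. In that case $\alpha=\sqrt3$ belongs to $Q$ and has trace zero, so $s_\alpha^2=1$ and $r'\geq2$.
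\end{proof}

\textbf{Marked edges.} Choose an integer $R\geq2$ with $2d/(R-1)^2\leq\varepsilon/2$, and put $L=4d^{2R+4}$. Choose $0<\eta\leq1/(8L)$ with $4\eta d^{R+2}\leq\varepsilon/2$. Take $Y_0$ and $k$ from Lemma~\ref{lem_size} with $|V|$ large, and put $J=q^k-|V|$.

The edges of two involutions $\sigma_i,\sigma_j$ form disjoint cycles in $Y_0$. Orienting these cycles replaces the two involutions by an element of $H\wr\Sym(V)$ and its inverse, without changing any of the graphs $Y_n$. We do this for $r+1$ disjoint pairs. Then $Y_n$ is the action graph of
\[
a^{\pm1},\ b_1^{\pm1},\ldots,b_r^{\pm1},\ c_1,\ldots,c_{r'},\qquad c_j^2=1.
\]

A theorem of Haxell \cite{Hax} states that disjoint sets of at least $2h$ vertices each, in a graph of maximal degree at most $h$, have pairwise non-adjacent representatives. We apply it to the edges of $Y_0$, calling two edges adjacent if their distance is at most $2R+2$. Here we can take $h=L/2$. As the sets we take the $a$-cycles, which are longer than $1/\eta\geq L$, and $\lfloor|V|/(2L)\rfloor$ disjoint sets of $L$ edges for each $b_i$ and each $c_j$. We obtain \textit{marked} edges at pairwise distances greater than $2R+2$. There is one on each $a$-cycle, and there are at least $2\eta|V|\geq J$ for each $b_i$ and each $c_j$.

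Choose a prime $\ell$ with $4d\leq\ell\leq J/2$ that divides neither $J$, nor $J-3$, nor the length of any $a$-cycle. To see that it exists, note that the primes dividing the cycle lengths have sum at most $|V|$. So only $O(\sqrt{|V|})$ primes are excluded, while the number of primes up to $J/2$ has order $\eta|V|/\log|V|$.

\vspace{0.2cm}\textbf{The recursion.} We modify the labeled graph $Y_0$ in five steps. New edges have trivial labels unless stated otherwise.
\begin{enumerate}
\item On each $a$-cycle, change the label of the marked edge so that the product of the labels around the cycle is trivial.

\item Add $J$ new vertices. Arrange $\ell$ of them into an $a$-cycle $\Pi$. Arrange the others into one $a$-cycle, or into two of lengths $3$ and $J-\ell-3$, whichever makes $a$ an odd permutation of the $q^k$ vertices.

\item Add the following edges among the new vertices, using each vertex at most once.
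\begin{itemize}
\item Inside $\Pi$: a $b_i$-arrow between two distinct vertices for each $i$; a $c_j$-half-loop for each $j$; a second $c_2$-half-loop; and, for each generator $m$ from Lemma~\ref{lem_gen}, a $c_2$-edge between two distinct vertices, with label $m$ in one direction.
\item Outside $\Pi$: for each $j$, a $c_j$-half-loop with label $\tau_j$, and one more $c_j$-half-loop if this is needed to leave an even number of new vertices without a $c_j$-edge.
\end{itemize}
This uses at most $3d$ vertices inside $\Pi$ and at most $2d$ outside.

\item Complete each $s\in\{b_i,c_j\}$ to a permutation by repeating the following operation. Take a new vertex $p$ with no incoming $s$-arrow and a new vertex $p'$ with no outgoing one, where $p\neq p'$ if $s=c_j$. Replace an unused marked $s$-edge $y\to y'$ by the two edges $y\to p$ and $p'\to y'$. For $s=c_j$ all these edges go in both directions.

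\item Relabel the $b_i$-arrow from step 3 so that the product of all labels of $b_i$ equals $\mu_i$ modulo the commutator subgroup $M'$.
\end{enumerate}
Identify the $q^k$ vertices with the elements of $X^k$ in any way. We get a symmetric set $S=\{a^{\pm1},b_i^{\pm1},c_j\}$ of $d$ distinct elements of the automaton group $W=M\wr\Sym(X^k)$. Let $\Gamma_n$ be its action graph on the words of length $n$ over the alphabet $X^k$.

\begin{lemma}\label{lem_spec}
For all $n\geq1$ we have $\lambda(\Gamma_n)\leq2\sqrt q+\varepsilon$.
\end{lemma}
\begin{proof}
The graph $\Gamma_n$ covers $\Gamma_1$ and is a modification of $Y=Y_{k(n-1)}$. Let the \textit{core} consist of the vertices lying over the new vertices and over the endpoints of the marked $a$-edges. Let $\partial(x)$ be the distance from $x$ to the core. We have the following properties.
\begin{itemize}
\item[(i)] A vertex of the core has at most three neighbors in the core.
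\item[(ii)] If $1\leq\partial(x)\leq R$, then $x$ has one neighbor closer to the core and $d-1$ neighbors farther from it.
\item[(iii)] At most $4\eta d^{R+1}|Y|$ vertices have $\partial\leq R$.
\item[(iv)] The graphs $\Gamma_n$ and $Y$ induce the same subgraph on the set $\{\partial\geq2\}$.
\end{itemize}
Properties (i) and (iv) hold by construction. It suffices to check the other two in $\Gamma_1$. Property (ii) holds because the $(R+1)$-neighborhoods of the marked edges in $Y_0$ are disjoint trees. Property (iii) holds because $Y_0$ has at most $\eta|V|$ cycles of $a$, so the core of $\Gamma_1$ has at most $J+2\eta|V|\leq4\eta|V|$ vertices.

Let $f$ be a real function on $\Gamma_n$ with zero sum and $\|f\|=1$. We split it by a standard partition of unity. Let $\psi$ be $0$ where $\partial\leq1$, be $\pi/2$ where $\partial\geq R$, and be linear in $\partial$ in between. Put $f_0=f\cos\psi$ and $f_1=f\sin\psi$. Then $\|f_0\|^2+\|f_1\|^2=1$, and
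\[
\langle Af,f\rangle-\langle Af_0,f_0\rangle-\langle Af_1,f_1\rangle=\sum_{x,y}A_{xy}f(x)f(y)\bigl(1-\cos(\psi(x)-\psi(y))\bigr).
\]
The right-hand side is at most $d\pi^2/(8(R-1)^2)\leq\varepsilon/2$ in absolute value.

Put $\theta=\sqrt{d-1}\geq2$ and $h=\theta^{-\partial}$. We claim that $Ah\leq2\theta h$ on the set $\{\partial\leq R\}$. Outside the core, equality holds by (ii). On the core, (i) gives
\[
Ah\leq3+\frac{d-3}{\theta}=2\theta-\frac{(\theta-1)(\theta-2)}{\theta}\leq 2\theta .
\]
The function $f_0$ is supported in this set, so the Schur test gives
\[
|\langle Af_0,f_0\rangle|\leq2\theta\|f_0\|^2\leq2\sqrt q\,\|f_0\|^2 .
\]

By (iv), we may compute $\langle Af_1,f_1\rangle$ in $Y$. The function $f-f_1$ is supported in $\{\partial\leq R\}$ and has norm at most $1$. By (iii) and the Cauchy--Schwarz inequality, $(\sum f_1)^2=(\sum(f-f_1))^2\leq4\eta d^{R+1}|Y|$. Theorem~\ref{thm_sub} now gives
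\[
|\langle Af_1,f_1\rangle|\leq2\sqrt q\,\|f_1\|^2+\frac{d}{|Y|}\Bigl(\sum f_1\Bigr)^2\leq2\sqrt q\,\|f_1\|^2+\varepsilon/2 .
\]
Adding the three estimates, we get $|\langle Af,f\rangle|\leq2\sqrt q+\varepsilon$.
\end{proof}

\begin{lemma}\label{lem_W}
The set $S$ generates $W$.
\end{lemma}
\begin{proof}
Let $G=\langle S\rangle$. By Lemma~\ref{lem_spec} the graph $\Gamma_1$ is connected, so $G$ is transitive on $X^k$.

\textit{Rooted permutations.} The product of the labels around every $a$-cycle is trivial, and $\Pi$ is the only $a$-cycle whose length is divisible by $\ell$. So some power $g$ of $a$ is a rooted $\ell$-cycle on $\Pi$. All labels of $c_1$ at the vertices of $\Pi$ are trivial, and $\Pi\cap c_1(\Pi)$ consists of the vertex $p_0$ carrying the $c_1$-half-loop. Thus $g'=c_1gc_1$ is a rooted cycle whose support meets $\Pi$ only in $p_0$. The commutator $gg'g^{-1}g'^{-1}$ is a rooted $3$-cycle on $\{p_0,g(p_0),g'(p_0)\}$. Its conjugates by the powers of $g$ generate $\Alt(\Pi\cup\{g'(p_0)\})$. Hence $G$ contains the rooted group $\Alt(\Pi)$.

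\textit{The action on letters.} Consider a block of $G$ on $X^k$ that contains $p_0$ and has more than one point. If it has a point outside $\Pi$, then it is $g$-invariant and contains $\Pi$. Otherwise it equals $\Pi$, since $\ell$ is prime. By steps 2 and 3, every generator maps some point of $\Pi$ into $\Pi$, and so preserves the block. Hence the block is $X^k$, and the action is primitive. A primitive group containing a $3$-cycle contains the alternating group. Since $a$ is odd, $G$ maps onto $\Sym(X^k)$.

\textit{The base group.} Let $p_1,p_2\in\Pi$ carry the two $c_2$-half-loops. Let $p\to p'$ be the $c_2$-edge in $\Pi$ labeled by a generator $m$ of $M$. The element
\[
(p'\,p_1\,p_2)^{-1}\,c_2\,(p\,p_1\,p_2)\,c_2\in G
\]
fixes all letters. It has label $m$ at $p_2$, label $m^{-1}$ at $p'$, and trivial labels elsewhere. Conjugating by $\Alt(\Pi)$, we get such elements for every ordered pair of distinct points $x,y\in\Pi$. As $m$ varies, they generate a subgroup $G_{xy}$ that is supported on $\{x,y\}$ and projects onto $M$ at $x$. For distinct $x,y,z\in\Pi$, the group $[G_{xy},G_{xz}]$ is the copy of $M'$ at $x$. By transitivity, $G$ contains the copy of $M'$ at every letter. By double transitivity, $G$ then contains the elements with labels $m,m^{-1}$ at any two letters. Thus $G$ contains the kernel of the homomorphism
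\[
W\to M/M'\times\Sym(X^k)
\]
that records the product of the labels and the permutation of the letters.

The image of $G$ projects onto $\Sym(X^k)$, so its commutator subgroup is $1\times\Alt(X^k)$. The element $a$ has trivial first coordinate and is odd, so the image contains $1\times\Sym(X^k)$. The first coordinates of $b_i$ and $c_j$ are the classes of $\mu_i$ and $\tau_j$, which generate $M/M'$. Hence $G=W$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $d\geq3$ and $\varepsilon>0$, and let $q$ be the least prime power with $q\geq d-1$. There is an automaton group with a symmetric generating set $S$ of size $d$ whose action graphs satisfy
\[
\lambda(\Gamma_n)\leq2\sqrt q+\varepsilon\quad\mbox{for all } n\geq1 .
\]
If $d=q+1$, one can take $\varepsilon=0$ and let $S$ be the set of states of the automaton.
\end{theorem}
\begin{proof}
For $d=q+1\geq4$ this is Theorem~\ref{thm_q}. For $d=3$ it is the theorem of \cite{KV} on the Bellaterra automaton. In all other cases take the group $W$ and apply Lemmas~\ref{lem_spec} and~\ref{lem_W}.
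\end{proof}

We have $2\sqrt q-2\sqrt{d-1}\leq(q-d+1)/\sqrt{d-1}$, and $q-d=O(d^{0.525})$ by the theorem of Baker, Harman and Pintz on gaps between primes \cite{BHP}. This gives the last statement.

\begin{corollary}
For every $d\geq3$ there is an automaton group with $d$-regular action graphs such that
\[
2\sqrt{d-1}\leq\sup_n\lambda(\Gamma_n)\leq2\sqrt{d-1}+O(d^{0.025}),
\]
with an absolute implied constant.
\end{corollary}

If the gaps between primes near $x$ are $o(\sqrt x)$, as is conjectured, then the error term tends to zero.

\vspace{0.2cm}\textbf{Questions.} Suppose that $d-1$ is not a prime power; the first case is $d=7$. Can $2\sqrt q$ be replaced by $2\sqrt{d-1}$ in Theorem~\ref{thm_main}? A positive answer would give strongly explicit nearly Ramanujan graphs of every degree. Our generating set for these degrees is only a part of the set of states of an automaton. Can the bound $2\sqrt q+\varepsilon$ be attained by an automaton with exactly $d$ states?

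\end{document}
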